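\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{mythm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\def\CA{\mathcal{A}}
\def\CU{\mathcal{U}}
\def\CC{\mathcal{C}}
\def\kk{\Bbbk}
\def\ZZ{\mathbb{Z}}
\def\Aff{\mathbb{A}}
\def\In{\operatorname{In}}
\def\Out{\operatorname{Out}}
\def\Spec{\operatorname{Spec}}

\title{Murphy's Law for Deep Points of Cluster Algebras}
\author{Claude}
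\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \textbf{deep locus} of a cluster variety is the complement of its cluster tori. We prove that deep loci satisfy Murphy's law: up to a smooth factor, they contain every reduced singularity defined over $\ZZ$, and their components have every stable birational type over $\overline{\mathbb{Q}}$. This already happens for skew-symmetric cluster algebras without frozen variables, at smooth points with trivial stabilizer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cluster varieties and deep points}

Let $\CA$ be a cluster algebra and let $\kk$ be a field. The \textbf{cluster variety} $V(\CA,\kk)$ is the set of ring homomorphisms $p:\CA\to\kk$. Each cluster determines an open \textbf{cluster torus}, on which all of its variables are non-zero. A point which belongs to none of these tori is \textbf{deep}, and the deep points form a closed subset called the \textbf{deep locus}.

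Beyer and Muller \cite{BM} began the classification of deep points, and the deep loci they found are remarkably simple.

\begin{ex}
Over $\mathbb{C}$, the deep locus is finite in type $A$ and in rank $2$ (with no frozens), a union of six lines for the Markov cluster algebra, and a disjoint union of algebraic tori for a connected unpunctured surface (with boundary coefficients) \cite{BM}.
\end{ex}

One source of deep points is symmetry. A \textbf{cluster dilation} is an automorphism which rescales every cluster variable. These act freely on each cluster torus, so a point with non-trivial stabilizer is deep. A deep point with trivial stabilizer is called \textbf{mysterious} \cite{CGSS}.

\subsection{Deep points and Murphy's law}

The examples suggest that deep loci might have some uniform structure; for instance, that their components are always rational. The purpose of this paper is to show that the opposite is true.

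\begin{center}
\fbox{\textit{Locally, a deep locus can look like any variety defined over $\ZZ$.}}
\end{center}

\begin{mythm}{\ref{thm: murphy}}
Let $Y$ be an affine scheme of finite type over $\ZZ$. There is a quiver $Q$ and an open subscheme $W\subset Y\times\Aff^1$, surjecting onto $Y$, with the following property. Let $\CA$ be the cluster algebra of $Q$ with any choice of frozen vertices (possibly none), and let $\kk$ be any field. Then $V(\CA,\kk)$ has a smooth open subset in which the deep locus is isomorphic to
\[ W(\kk)\times(\kk^\times)^d \]
for some $d$. All of these deep points are mysterious.
\end{mythm}

The same statement holds for the upper cluster algebra. Since the open subset is smooth and the stabilizers are trivial, these deep points are explained neither by singularities nor by symmetries.

\subsection{Summary of results}

The theorem has the following consequences (see Corollary \ref{coro: consequences} and Example \ref{ex: fermat}).
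\begin{itemize}
\item Every reduced singularity defined over $\ZZ$ occurs on a deep locus, up to a smooth factor.
\item Every irreducible variety over $\overline{\mathbb{Q}}$ is stably birational to a component of a deep locus. Curves of arbitrarily large genus already occur for quivers with $29$ vertices.
\end{itemize}

The main difficulty is to prove that a point without symmetry is deep, since this is a statement about infinitely many seeds in a wild mutation class. The proof has three steps.
\begin{itemize}
\item In Section \ref{section: blocks}, we introduce \emph{blocks}, which are sets of vertices attached to the rest of a quiver by many arrows. If a shortest route to a cluster torus containing $p$ begins in a block, then $p$ can also be reached by mutating only inside the block or only outside it (Theorem \ref{thm: block}). Nothing is assumed about the arrows inside the block. In particular, this determines the deep points of a triangular extension with multiple arrows in terms of its two parts (Corollary \ref{coro: triangular}).
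\item In Section \ref{section: switch}, we attach two vertices, called a \emph{switch}, to an arbitrary seed. A deep point which kills a chosen variable stops being deep precisely when it kills no other variable of that one seed (Theorem \ref{thm: switch}).
\item In Section \ref{section: murphy}, we attach switches at several seeds. The deep locus is then cut out by prescribed products of $F$-polynomials (Theorem \ref{thm: realization}), and these can encode any system of equations.
\end{itemize}

\begin{warn}
The open subset in Theorem \ref{thm: murphy} lies in an acyclic cluster localization of $\CA$, but we do not claim that $\CA$ itself is locally acyclic. We do not know whether Murphy's law holds for the deep loci of locally acyclic cluster algebras.
\end{warn}

\subsection{Related work}

Castronovo, Gorsky, Simental, and Speyer \cite{CGSS} described the deep loci in simply laced finite type and for the top positroid strata of $\mathrm{Gr}(2,n)$ and $\mathrm{Gr}(3,n)$. They found that a deep locus can be singular and reducible, but that in their examples of really full rank each component is again a cluster variety, and they raised the question of how far this extends. They also conjectured that locally acyclic skew-symmetric cluster algebras have no mysterious points. Neville and Simental \cite{NS} disproved the conjecture in general and proved it for trees, and Tyler \cite{Tyl} proved it in finite type and for locally acyclic surface type. Beyer \cite{Bey} treated punctured surfaces with boundary.

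The idea that certain mutations lead to ever larger quivers is due to Warkentin \cite{War}, and was developed further by Ervin \cite{Erv} and by Fomin and Neville \cite{FN}. Lemma \ref{lemma: propagation} is an analogue of Warkentin's fork lemma in which a vertex is replaced by an arbitrary subquiver. Lemma \ref{lemma: vanishing} extends rank $2$ computations from \cite{BM,NS} to any rank. The model for Theorem \ref{thm: murphy} is the universality theorem of Mn\"ev \cite{Mne} and Vakil's Murphy's law for moduli spaces \cite{Vak}. Lemma \ref{lemma: normal} is a variant of the standard first step in such theorems.

\section{Shallow points in general cluster varieties}

All cluster algebras below are skew-symmetric and defined over $\ZZ$, with frozen variables inverted.

\subsection{Shallow points}

Let $I$ be the set of mutable vertices. For a seed $s$, we write $x_w$ for the variable at the vertex $w$, and $b_{uv}$ for the number of arrows $u\to v$ minus the number of arrows $v\to u$. The mutation $\mu_a$ reverses the arrows at $a$ and replaces every other $b_{uv}$ by
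\begin{equation}\label{eq: mutation}
b_{uv}+[b_{ua}]_+[b_{av}]_+-[-b_{ua}]_+[-b_{av}]_+ ,\qquad\text{where }[b]_+\coloneqq\max(b,0).
\end{equation}
Let $L_s$ be the ring of integral Laurent polynomials in all the variables of $s$. A point lies in the torus of $s$ exactly when it extends to $L_s\supset\CA$. The \textbf{zero set} of $p\in V(\CA,\kk)$ at $s$ is
\[ Z_p(s)\coloneqq\{u\in I\mid p(x_u)=0\}. \]

\begin{defn}
Let $J\subset I$. A \textbf{$J$-mutation} of $s$ is a seed obtained from $s$ by a (possibly empty) sequence of mutations at vertices in $J$. A point is \textbf{$J$-shallow at $s$} if it lies in the torus of some $J$-mutation of $s$.
\end{defn}

Thus $I$-shallow means not deep. If $p$ is $J$-shallow at $s$, then $Z_p(s)\subset J$, and $p$ is $J'$-shallow at every $J'$-mutation of $s$ whenever $J'\supset J$. We will use three standard reductions.
\begin{itemize}
\item \emph{Freezing.} If $Z_p(s)\subset J$, then $p$ determines a point of the cluster algebra obtained by freezing $I\smallsetminus J$ in $s$. This point is not deep iff $p$ is $J$-shallow at $s$.
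\item \emph{Reversing.} Reversing every arrow does not change the clusters.
\item \emph{Adding frozens.} We may add frozen vertices and let $p$ send the new variables to $1$. This does not change the value of $p$ on the variable reached by a given sequence of mutations.
\end{itemize}

\subsection{Results from the literature}

We use the $c$-vectors, $g$-vectors, and $F$-polynomials of \cite{FZ07}, taken with respect to a chosen initial seed. Besides the separation formulas \cite[Theorem 3.7 and Corollary 6.3]{FZ07}, we need the following facts.

\begin{prop}\label{prop: facts}
The following hold in every cluster algebra.
\begin{enumerate}
\item Each $c$-vector is non-zero, and its entries are all non-negative or all non-positive \cite{DWZ,GHKK}.
\item The $g$-vectors and $c$-vectors of a seed are dual bases \cite{NZ}.
\item A seed is determined by its cluster up to relabeling. Equalities between cluster variables do not depend on the frozen vertices. The seeds containing a given set of cluster variables form a connected subgraph of the exchange graph \cite{CL20}.
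\item For any seed and any $J\subset I$, some $J$-mutation of that seed has non-negative $c$-vectors at all vertices of $J$. (This is the Bongartz completion of \cite{CGY}, combined with (3).)
\item If $y_m$ does not occur in the $F$-polynomial of a cluster variable $z$, then some cluster contains both $z$ and the initial variable $x_m$ \cite{FG}. If every pair in a set of cluster variables lies in a cluster, then the whole set does \cite{CL20}.
\item Frozen variables occur with non-negative exponents in the Laurent expansion of a cluster variable \cite[Proposition 11.2]{FZ03}.
\item If $x_u'$ is the mutation of $x_u$, then $L_s\cap L_{\mu_us}=\ZZ[x_w^{\pm1}\mid w\neq u][x_u,x_u']$. If the extended exchange matrix has full rank, then the upper cluster algebra equals $L_s\cap\bigcap_{u\in I}L_{\mu_us}$ \cite{BFZ}.
\end{enumerate}
\end{prop}

\section{Deep points of quivers with blocks}\label{section: blocks}

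In this section, we give a condition under which the search for a cluster torus containing a point can be confined to part of the quiver.

\subsection{Blocks}

\begin{defn}
A non-empty set $K\subset I$ is a \textbf{pre-block} of a seed if every vertex of $I\smallsetminus K$ belongs to one of the sets
\[ \In(K)\coloneqq\{u\in I\mid b_{ua}\geq2\text{ for all }a\in K\},\qquad
\Out(K)\coloneqq\{v\in I\mid b_{av}\geq2\text{ for all }a\in K\}. \]
It is a \textbf{block} if, in addition,
\begin{equation}\label{eq: block}
2b_{vu}\leq b_{ua}\,b_{a'v}\qquad\text{for all }u\in\In(K),\ v\in\Out(K),\text{ and }a,a'\in K.
\end{equation}
\end{defn}

There is no condition on the arrows inside $K$, $\In(K)$, or $\Out(K)$, nor on the frozen vertices.

\begin{ex}
Each vertex of the Markov quiver is a block. If $I=K\sqcup K'$ with both parts non-empty and $b_{aa'}\geq2$ for all $a\in K$ and $a'\in K'$, then $K$ and $K'$ are both blocks, since \eqref{eq: block} is vacuous.
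\end{ex}

For the rest of this subsection, let $K$ be a pre-block of $s$, write $\In=\In(K)$ and $\Out=\Out(K)$, and fix a sequence of mutations in $K$ leading to a seed $s'$ with matrix $(b'_{uv})$. To track the arrows, take the full subquiver on $K$ and attach two new vertices $l^-\to l\to l^+$ to each $l\in K$. Apply the same sequence of mutations to this auxiliary quiver, using \eqref{eq: mutation} for all pairs of vertices. In the result, let
\[ c_{la},\qquad d_{am},\qquad e_{lm}\qquad(l,a,m\in K) \]
be the signed numbers of arrows $l^-\to a$, $a\to m^+$, and $l^-\to m^+$, respectively.

The vectors $c_a=(c_{la})_l$ are the $c$-vectors of the quiver on $K$, and the vectors $d_a=(d_{am})_m$ are those of the opposite quiver. We call $a\in K$ \textbf{green} if $c_a\geq0$ and \textbf{red} if $c_a\leq 0$, and we set $|c_a|\coloneqq\sum_l|c_{la}|\geq1$.

\begin{lemma}\label{lemma: arrows}
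Let $u\in\In$, $v\in\Out$, and $a\in K$.
\begin{enumerate}
\item We have $b'_{ua}=\sum_l b_{ul}c_{la}$, \ $b'_{av}=\sum_m d_{am}b_{mv}$, \ and \ $b'_{uv}-b_{uv}=\sum_{l,m}b_{ul}e_{lm}b_{mv}$.
\item Every $e_{lm}$ is non-negative.
\item If $m\in K$ and the variable $x_m$ of $s$ does not belong to $s'$, then $e_{lm}\geq1$ for some $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formulas hold for the empty sequence. Since $b_{ul}>0$ and the entries of $c_a$ have one sign, we have $[\pm\sum_lb_{ul}c_{la}]_+=\sum_lb_{ul}[\pm c_{la}]_+$, and similarly for $d_a$. The formulas are therefore preserved by \eqref{eq: mutation}. (Compare \cite{CL19}.)

(2) Consider the quiver on $K\cup\{m^+\}$ with principal coefficients, and regard $m^+$ as a mutable vertex which is never mutated. At the end of the sequence, the $c$-vector of $m^+$ has entry $e_{lm}$ at $l\in K$ and entry $1$ at $m^+$. It is non-negative by Proposition \ref{prop: facts}(1).

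(3) Work in the same cluster algebra, and suppose $e_{lm}=0$ for all $l$. Let $z$ be the final variable at a vertex of $K$, and write $z=x^gF(\hat y)$. By Proposition \ref{prop: facts}(2), $x^g$ does not involve $x_{m^+}$. The variable $x_{m^+}$ has exponent $-1$ in $\hat y_m$ and occurs in no other $\hat y_l$. Since $m^+$ is never mutated, Proposition \ref{prop: facts}(6) forces $F$ to be independent of $y_m$. This holds for every such $z$, so $x_m$ belongs to the final cluster by Proposition \ref{prop: facts}(5). By Proposition \ref{prop: facts}(3), $x_m$ belongs to $s'$.
\end{proof}

\begin{lemma}\label{lemma: redgreen}
If $a$ is green and $a'$ is red, then $b'_{aa'}\leq2|c_a||c_{a'}|$.
\end{lemma}

\begin{proof}
Put $b=b'_{aa'}$, $\gamma=|c_a|$, and $\rho=|c_{a'}|$, and suppose $b>2\gamma\rho$. Then $\gamma^2+\rho^2\leq2\gamma^2\rho^2<b\gamma\rho$. So the pair $\{a,a'\}$ has the following property: one vertex is green of size $\gamma$, the other is red of size $\rho$, there are $b$ arrows from the green vertex to the red one, and
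\[ \gamma^2+\rho^2-b\gamma\rho<0. \]
This inequality implies $b\gamma>\rho$ and $b\rho>\gamma$. Summing \eqref{eq: mutation} over the entries of the $c$-vectors, we see that mutating at either vertex exchanges the two colors and reverses the $b$ arrows. The new pair of sizes (green, red) is $(b\gamma-\rho,\gamma)$ or $(\rho,b\rho-\gamma)$, and both give the same value of the quadratic form. The property therefore persists under all $\{a,a'\}$-mutations, contradicting Proposition \ref{prop: facts}(4).
\end{proof}

We can now show that mutating in a block turns its two sides into blocks.

\begin{lemma}\label{lemma: propagation}
Suppose that
\begin{equation}\label{eq: growth}
b'_{uv}-b_{uv}\geq\max(4,\,2b_{vu})\qquad\text{for all }u\in\In\text{ and }v\in\Out.
\end{equation}
Then each of $\In$ and $\Out$ is either empty or a block of $s'$. Condition \eqref{eq: growth} holds whenever $K$ is a block of $s$ and the clusters of $s$ and $s'$ are different.
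\end{lemma}

\begin{proof}
If the clusters differ, Lemma \ref{lemma: arrows} gives $b'_{uv}-b_{uv}\geq b_{ul}b_{mv}$ for some $l,m\in K$. Together with \eqref{eq: block}, this proves the last claim.

Now assume \eqref{eq: growth}. By reversing arrows, it suffices to treat $\In$, which we assume is non-empty. For $u\in\In$, $v\in\Out$, and $a\in K$, we have
\begin{equation}\label{eq: bounds}
b'_{uv}\geq\tfrac12(b'_{uv}-b_{uv})\geq2\qquad\text{and}\qquad|b'_{ua}|\geq2|c_a|,
\end{equation}
and $b'_{ua}$ is positive iff $a$ is green. So $\In$ is a pre-block of $s'$. It receives arrows from the red vertices, and it sends arrows to the green vertices and to $\Out$. It remains to show that
\[ 2b'_{wa}\leq b'_{au'}\,b'_{uw} \]
whenever $u,u'\in\In$, the vertex $a$ is red, and $w$ is green or lies in $\Out$.

If $w$ is green, this follows from Lemma \ref{lemma: redgreen} and \eqref{eq: bounds}. Suppose $w\in\Out$; we may assume $b'_{wa}>0$. A further mutation at $a$ decreases $b'_{uw}$ by $b'_{au}b'_{wa}\geq2b'_{wa}$. By Lemma \ref{lemma: arrows} applied to $\mu_as'$, the result is still at least $b_{uw}$. Hence $b'_{uw}-b_{uw}\geq2b'_{wa}$, and so $b'_{uw}\geq b'_{wa}$ by \eqref{eq: bounds}. Since $b'_{au'}\geq2$, the inequality follows.
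\end{proof}

\subsection{Vanishing lemma}

A mutation outside a set $P$ changes the coefficients seen by $P$. If the mutated vertex is attached to $P$ by multiple arrows in one direction, this change vanishes to second order at any point which kills a variable in $P$, and so it has no effect on shallowness.

\begin{lemma}\label{lemma: vanishing}
Let $P\subset I$ and $a\in I\smallsetminus P$. Suppose that, in a seed $s$, either $b_{ua}\geq2$ for all $u\in P$, or $b_{ua}\leq-2$ for all $u\in P$. If $p$ is $P$-shallow at $s$ and $Z_p(s)\neq\emptyset$, then $p$ is $P$-shallow at $\mu_as$.
\end{lemma}

\begin{proof}
By reversing arrows and adding frozens, we may assume that $b_{ua}\geq2$ for $u\in P$ and that the extended exchange matrix has full rank. Set $\Pi\coloneqq\prod_{u\in P}x_u$. Then $p(\Pi)=0$, and $p(x_w)\neq0$ for all $w\notin P$. The exchange relation at $a$ is
\[ x_ax_a'=M(1+\eta),\qquad\text{where } M\coloneqq\prod_wx_w^{[b_{aw}]_+}\text{ and }\eta\coloneqq\prod_wx_w^{b_{wa}}. \]
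Each $x_u$ with $u\in P$ is absent from $M$ and has exponent at least $2$ in $\eta$. In particular, $p(x_a')\neq0$.

The seeds $s$ and $\mu_as$ have the same variables and arrows on $P$. For $u\in P$, let $y_u\coloneqq\prod_{w\notin P}x_w^{b_{wu}}$, and let $y_u'$ be the corresponding monomial in $\mu_as$. By \eqref{eq: mutation},
\begin{equation}\label{eq: coefficients}
y_u'=y_u\,(x_ax_a'/M)^{b_{ua}}=y_u(1+\eta)^{b_{ua}}.
\end{equation}
Let $\zeta(X,Y)$ be a cluster variable of the quiver on $P$ with principal coefficients. It is a Laurent polynomial in $(X_u)_{u\in P}$ and a polynomial in $(Y_u)_{u\in P}$. We claim that
\[ h\coloneqq\frac{\zeta(x,y')-\zeta(x,y)}{\Pi} \]
lies in $L_t$ for every $P$-mutation $t$ of $s$. By Proposition \ref{prop: facts}(7), applied after freezing $I\smallsetminus P$, it suffices to check this for $t=s$, where it is clear, and for $t=\mu_us$ with $u\in P$.

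Write the exchange relation for $X_u$ as $X_uX_u'=Y_uM_++M_-$. By Proposition \ref{prop: facts}(7), $\zeta$ is a linear combination of non-negative powers of $X_u$ and of $X_u'$, with coefficients that are Laurent polynomials in the other variables. These coefficients are polynomial in $Y$, because $\zeta$ is, and because no $Y_w$ divides $Y_uM_++M_-$. Both substitutions $(X,Y)\mapsto(x,y)$ and $(X,Y)\mapsto(x,y')$ send $X_u'$ into $L_{\mu_us}$. Indeed, the first sends it to $x_u'$ times a unit, while \eqref{eq: coefficients} gives
\[ y_w'\equiv y_w \pmod{x_u^2L_{\mu_us}}\ \text{ for all }w\in P,\qquad\text{and hence}\qquad X_u'(x,y')\equiv X_u'(x,y)\pmod{x_uL_{\mu_us}}. \]
Therefore $\zeta(x,y')-\zeta(x,y)\in x_uL_{\mu_us}=\Pi L_{\mu_us}$, which proves the claim.

Now choose a sequence of mutations in $P$ leading from $s$ to a seed $t$ whose torus contains $p$, and let $t'$ be the result of applying the same sequence to $\mu_as$. By the separation formula, the variables of $t$ and $t'$ at a vertex of $P$ are $\zeta(x,y)$ and $\zeta(x,y')$ for a common $\zeta$, up to Laurent monomials in $x_a'$ and the $x_w$ with $w\notin P$. These monomials are defined and non-zero at $p$. Evaluating in $L_t$ gives
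\[ p(\zeta(x,y'))=p(\zeta(x,y))+p(\Pi)p(h)=p(\zeta(x,y))\neq0. \]
So $p$ lies in the torus of $t'$.
\end{proof}

\subsection{Deep points}

A \textbf{route} from a seed $s$ to a point $p$ is a sequence of mutations from $s$ to a seed whose torus contains $p$.

\begin{thm}\label{thm: block}
Let $K$ be a block of $s$. Suppose that some shortest route from $s$ to $p$ is empty or begins with a mutation in $K$. Then $p$ is $K$-shallow, $\In(K)$-shallow, or $\Out(K)$-shallow at $s$.
\end{thm}

\begin{proof}
We use induction on $|I|$ and then on the length of the route. Write $\In=\In(K)$ and $\Out=\Out(K)$. If the whole route lies in $K$, there is nothing to prove. Otherwise, let $s'$ be the seed just before the first mutation outside $K$. By reversing arrows, we may assume that this mutation is in $\In$.

Since the route is shortest, $Z_p(s')\neq\emptyset$, and the rest of the route is a shortest route from $s'$ to $p$. For the same reason, the clusters of $s$ and $s'$ are different (Proposition \ref{prop: facts}(3)). By Lemma \ref{lemma: propagation}, $\In$ is a block of $s'$. By induction on the length, $p$ is either $\In$-shallow or $(K\cup\Out)$-shallow at $s'$.

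Suppose $p$ is $\In$-shallow at $s'$. Then $p$ kills some $x_u$ with $u\in\In$, and this variable belongs to every seed between $s$ and $s'$. By Lemma \ref{lemma: arrows}(1), in each of these seeds, each $a\in K$ satisfies the hypothesis of Lemma \ref{lemma: vanishing} with $P=\In$. Applying that lemma along the route backwards shows that $p$ is $\In$-shallow at $s$.

Suppose instead that $p$ is $(K\cup\Out)$-shallow at $s'$, and hence at $s$. If $\Out$ is empty, we are done. Otherwise, freeze $\In$ in $s$. In the resulting seed, $K$ and $\Out$ are complementary blocks, so any non-empty route begins in a block. By induction on $|I|$, the point $p$ is $K$-shallow or $\Out$-shallow at $s$.
\end{proof}

\begin{coro}\label{coro: triangular}
Let $K,K'\subset I$ be disjoint, and suppose that in a seed $s$ there are at least two arrows from each vertex of $K$ to each vertex of $K'$. Then a point is $(K\cup K')$-shallow at $s$ iff it is $K$-shallow or $K'$-shallow at $s$.
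\end{coro}

\begin{proof}
We may assume both sets are non-empty. After freezing the other vertices, both are blocks, so Theorem \ref{thm: block} applies to any shortest route. The converse is clear.
\end{proof}

\begin{ex}
Consider a quiver $3\to1\leftarrow2$ in which both multiplicities are at least $2$. A point killing $x_1$ and $x_1'$ is neither $\{1\}$-shallow nor $\{2,3\}$-shallow, and so it is deep. When the multiplicities are coprime, these are the mysterious points discovered in \cite{NS}.
\end{ex}

\section{Deep points of quivers with a switch}\label{section: switch}

We next build a quiver which can test whether a point lies in one particular cluster torus.

\subsection{Switches}

\begin{cons}\label{cons: switch}
Take a quiver with mutable vertices $R\sqcup\{i\}$, where $R\neq\emptyset$, and choose an integer $\lambda\geq100\,(1+\max_{r\in R}|b_{ri}|)$. To \textbf{attach a switch at $i$} is to add two mutable vertices $j$ and $k$ with
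\[ b_{ij}=13,\qquad b_{jk}=2,\qquad b_{ki}=6,\qquad b_{jr}=b_{rk}=\lambda\ \text{ for all }r\in R. \]
Frozen vertices may be attached arbitrarily.
\end{cons}

Throughout this section, $t$ is a seed with this quiver, $x_w$ are its variables, and $\beta_r$ is the value of $b_{ri}$ in $t$. The arrows in four nearby seeds are listed in Table \ref{table: switch}. The important feature is that $13-2\cdot6=1$, so that $i$ and $j$ are joined by a single arrow in $\mu_kt$.

\begin{table}[ht]
\[
\begin{array}{c|cccccc}
 & b_{ij} & b_{jk} & b_{ki} & b_{ri} & b_{rj} & b_{rk}\\ \hline
t & 13 & 2 & 6 & \beta_r & -\lambda & \lambda\\
\mu_it & -13 & -76 & -6 & -\beta_r & -\lambda+13[\beta_r]_+ & \lambda-6[-\beta_r]_+\\
\mu_kt & 1 & -2 & -6 & 6\lambda+\beta_r & -\lambda & -\lambda\\
\mu_j\mu_kt & -1 & 2 & -6 & 5\lambda+\beta_r & \lambda & -3\lambda
\end{array}
\]
\caption{The arrows near a switch}\label{table: switch}
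\end{table}

We now consider seeds up to relabeling. Let $\CC_1$ be the set of $(R\cup\{i\})$-mutations of $t$, and let $\CC_2$ be the set of the five $\{i,j\}$-mutations of $\mu_kt$. We call $\CC_1\cup\CC_2$ the \textbf{core}.

\begin{lemma}\label{lemma: exits}
Every mutation which leaves the core takes place in a block. From $\CC_1$ this block is $\{j\}$ or $\{k\}$, and from $\CC_2$ it is $R$ or $\{k\}$.
\end{lemma}

\begin{proof}
Mutation at $k$ exchanges $t$ and $\mu_kt$, so in these two seeds it does not leave the core. For the seeds of Table \ref{table: switch}, this leaves six sets to check. Each is a pre-block, and \eqref{eq: block} follows from the inequalities below, in which $\beta\coloneqq\max_r|\beta_r|$.
\[
\begin{array}{c|c|c|c|l}
\text{seed} & K & \In(K) & \Out(K) & \text{inequalities}\\ \hline
t & j & i & k,R & 2\cdot6\leq13\cdot2,\quad 2\beta\leq13\lambda\\
\mu_it & j & k & i,R & 2\cdot 6\leq76\cdot13,\quad 2\lambda\leq76(\lambda-13\beta)\\
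\mu_it & k & i,R & j & 2\cdot13\leq6\cdot76,\quad 2\lambda\leq76(\lambda-6\beta)\\
\mu_kt & R & j,k & i & 2\cdot 6\leq\lambda(6\lambda-\beta)\\
\mu_j\mu_kt & R & k & i,j & 2\cdot6\leq3\lambda\cdot\lambda\\
\mu_j\mu_kt & k & i,j & R & 2(5\lambda+\beta)\leq6\cdot3\lambda,\quad 2\lambda\leq2\cdot3\lambda
\end{array}
\]

Let $s'$ be any other seed in $\CC_1$. In $\mu_it$, the set $R\cup\{i\}$ is a pre-block with $\In=\{j\}$, $\Out=\{k\}$, and $b_{kj}=76$. By Proposition \ref{prop: facts}(3), the only seeds of $\CC_1$ containing every $x_r$ with $r\in R$ are $t$ and $\mu_it$. So some $x_r$ is missing from $s'$. By Lemma \ref{lemma: arrows}, passing from $\mu_it$ to $s'$ increases $b_{jk}$ by at least $2(\lambda-6\beta)\geq2\cdot76$. By Lemma \ref{lemma: propagation}, $\{j\}$ and $\{k\}$ are blocks of $s'$.

Let $s'$ be any other seed in $\CC_2$. In $\mu_j\mu_kt$, the set $\{i,j\}$ is a pre-block with $\In=R$, $\Out=\{k\}$, and $b_{kr}=3\lambda$. The only seeds of $\CC_2$ containing $x_i$ are $\mu_kt$ and $\mu_j\mu_kt$, so $x_i$ is missing from $s'$. By Lemma \ref{lemma: arrows}, passing from $\mu_j\mu_kt$ to $s'$ increases each $b_{rk}$ by at least
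\[ \min(b_{ri},b_{rj})\,b_{ik}=6\lambda=2b_{kr}. \]
By Lemma \ref{lemma: propagation}, $R$ and $\{k\}$ are blocks of $s'$.
\end{proof}

\subsection{Deep points}

\begin{thm}\label{thm: switch}
Let $p$ be a point with $i\in Z_p(t)\subset R\cup\{i\}$. Then $p$ is not deep iff either $p$ is $(R\cup\{i\})$-shallow at $t$, or $Z_p(t)=\{i\}$.
\end{thm}

\begin{proof}
Suppose $Z_p(t)=\{i\}$. Exactly one monomial in the exchange relation at $k$ vanishes at $p$, so $Z_p(\mu_kt)=\{i\}$. Freezing everything except $i$ and $j$ in $\mu_kt$ gives a cluster algebra of type $A_2$, and these have no deep points \cite[Section 4]{BM}. (By the exchange relations, no two consecutive variables among the five can vanish, so some two consecutive variables are non-zero.) Thus either condition implies that $p$ is not deep.

Conversely, suppose $p$ is not deep and that $Z_p(t)$ contains some $r\in R$. We must show that $p$ is $(R\cup\{i\})$-shallow at $t$. Among all routes to $p$ starting in the core, choose a shortest one, and let $s$ be its starting seed. This route is empty or immediately leaves the core. By Lemma \ref{lemma: exits} and Theorem \ref{thm: block}, $p$ is $J$-shallow at $s$ for a set $J$ which is equal to or disjoint from one of the blocks named in Lemma \ref{lemma: exits}. (If the route is empty, take $J=\emptyset$.)

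Suppose $s\in\CC_2$. Then $J$ is contained in $\{i,j\}\cup R$ or in $\{i,j\}\cup\{k\}$, so $p$ is shallow for one of these two sets at $\mu_j\mu_kt$. By Table \ref{table: switch}, Corollary \ref{coro: triangular} applies to both unions. Hence $Z_p(\mu_j\mu_kt)$ is contained in one of $\{i,j\}$, $R$, or $\{k\}$. This is impossible, since it contains both $i$ and $r$.

Therefore $s\in\CC_1$. Then $J$ omits $j$ or $k$, so $p$ is $(R\cup\{i,j\})$-shallow or $(R\cup\{i,k\})$-shallow at $\mu_it$. By Table \ref{table: switch} and Corollary \ref{coro: triangular}, $p$ is shallow at $\mu_it$ for one of $R\cup\{i\}$, $\{j\}$, or $\{k\}$. Since $r\in Z_p(\mu_it)$, only the first is possible, and so $p$ is also $(R\cup\{i\})$-shallow at $t$.
\end{proof}

\section{Deep points with prescribed equations}\label{section: murphy}

We now combine several switches to obtain deep loci defined by arbitrary equations.

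\subsection{Deep loci defined by \texorpdfstring{$F$}{F}-polynomials}

Let $B$ be a non-empty quiver without frozen vertices, and let $\sigma_1,\dots,\sigma_m$ be sequences of mutations of $B$, with $m\geq1$. Let $\Phi_\ell\in\ZZ[y_r\mid r\in B]$ be the product of the $F$-polynomials of the seed reached by $\sigma_\ell$.

\begin{cons}\label{cons: quiver}
Let $Q_0$ be the union of $B$ and an isolated vertex $i$, and let $u_1,\dots,u_n$ be its vertices.
\begin{enumerate}
\item For $\ell=1,\dots,m$, define $Q_\ell$ by applying $\sigma_\ell$ to $Q_{\ell-1}$, attaching a switch at $i$, and undoing $\sigma_\ell$. Then $Q_{\ell-1}$ is a full subquiver of $Q_\ell$.
\item Add mutable vertices $f_0,f_1,\dots,f_n$ to $Q_m$ in this order. Each receives two arrows from every earlier vertex, and for $\nu\geq1$ there is a third arrow $u_\nu\to f_\nu$.
\end{enumerate}
Call the result $Q$.
\end{cons}

Let $\CA$ be the cluster algebra of $Q$ with any choice of frozen vertices, and let $s$ be its initial seed. Let $\Omega\subset V(\CA,\kk)$ be the open subset on which $x_w\neq0$ for all $w\neq i$.

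\begin{thm}\label{thm: realization}
For some $d$, there is an isomorphism
\[ \Omega\simeq\{(\alpha,\alpha')\in\kk^2\mid\alpha\alpha'\neq1\}\times(\kk^\times)^B\times(\kk^\times)^d \]
which identifies the set of deep points in $\Omega$ with
\[ \{(0,0)\}\times\{y\in(\kk^\times)^B\mid\Phi_1(y)=\dots=\Phi_m(y)=0\}\times(\kk^\times)^d. \]
All of these deep points are mysterious.
\end{thm}

\begin{proof}
\emph{Coordinates.} For each mutable vertex $u$, put $\hat y_u\coloneqq\prod_wx_w^{b_{wu}}$. Since $\CA\subset L_s\cap L_{\mu_is}$, Proposition \ref{prop: facts}(7) gives
\begin{equation}\label{eq: chart}
\CA[x_w^{-1}\mid w\neq i]=\ZZ[x_w^{\pm1}\mid w\neq i][x_i,x_i'],
\end{equation}
with the single relation $x_ix_i'=M(1+\hat y_i)$, where $M$ is a monomial. For $u\in Q_0$, the monomial $\hat y_u$ does not involve $x_i$. The rows $f_0$ and $f_\nu$ of the matrix $(b_{wu})_{w\neq i,\,u\in Q_0}$ differ by the $\nu$th standard basis vector, so the rows of this matrix span $\ZZ^n$. Hence the $\hat y_u$ with $u\in Q_0$ are part of a basis of the lattice of Laurent monomials in the $x_w$ with $w\neq i$. Take $\alpha=x_i$ and $\alpha'=x_i'/M$, so that $\hat y_i=\alpha\alpha'-1$. Together with $(\hat y_r)_{r\in B}$ and the remaining $d$ basis elements, these give the isomorphism.

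\emph{Deep points.} A point with $(\alpha,\alpha')\neq(0,0)$ lies in the torus of $s$ or of $\mu_is$. So let $p\in\Omega$ kill $x_i$ and $x_i'$. Since $Z_p(s)=\{i\}$, the point $p$ is not $\{f_\nu\}$-shallow at $s$ for any $\nu$. Applying Corollary \ref{coro: triangular} to $f_n,\dots,f_0$ in turn shows that $p$ is not deep iff it is $Q_m$-shallow at $s$.

Let $t_\ell$ be the seed reached from $s$ by $\sigma_\ell$, so that $i\in Z_p(t_\ell)\subset Q_0$. After freezing the vertices outside $Q_\ell$, Theorem \ref{thm: switch} applies to $t_\ell$. Since $t_\ell$ is a $B$-mutation of $s$, it says that
\[ p\text{ is $Q_\ell$-shallow at $s$}\quad\Longleftrightarrow\quad p\text{ is $Q_{\ell-1}$-shallow at $s$, or }Z_p(t_\ell)=\{i\}. \]
As $i$ is isolated in $Q_0$, every $Q_0$-mutation of $s$ contains $x_i$ or $x_i'$, and so $p$ is not $Q_0$-shallow. It follows that $p$ is deep iff, for every $\ell$, it kills a variable of $t_\ell$ at a vertex of $B$. By the separation formula, each such variable is its $F$-polynomial evaluated at $(\hat y_r)_{r\in B}$, times a Laurent monomial. This monomial does not involve $x_i$, since $i$ is not adjacent to $B$. So $p$ is deep iff every $\Phi_\ell(\hat y)$ vanishes at $p$.

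\emph{Stabilizers.} A cluster dilation is determined by the scalars $\tau_w\in\kk^\times$ by which it multiplies the $x_w$, and these satisfy $\prod_w\tau_w^{b_{wu}}=1$ for every mutable $u$ (see \cite[Section 2]{CGSS}). If it fixes a point of $\Omega$, then $\tau_w=1$ for $w\neq i$. Mutations in $B$ do not change the arrows at $i$, so the two vertices of the first switch give $\tau_i^{13}=\tau_i^6=1$. Hence $\tau_i=1$.
\end{proof}

\begin{rem}
Equation \eqref{eq: chart} also holds with $\CA$ replaced by its upper cluster algebra $\CU$. So $\Omega$ is an open subset of $V(\CU,\kk)$ with the same deep points, and the results of this section apply equally to $\CU$.
\end{rem}

\subsection{Normal systems}

A \textbf{normal system} is a non-empty finite list of equations of the form
\begin{equation}\label{eq: normal}
\xi_c+\prod_{a\neq c}\xi_a^{n_a}=1\qquad(n_a\geq0)
\end{equation}
in finitely many variables $\xi_a$. Its \textbf{solution scheme} is the scheme over $\ZZ$ defined by these equations, with every $\xi_a$ and $1-\xi_a$ inverted.

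\begin{lemma}\label{lemma: normal}
Let $Y$ be an affine scheme of finite type over $\ZZ$. Some normal system has solution scheme isomorphic to an open subscheme $W\subset Y\times\Aff^1$ which surjects onto $Y$.
\end{lemma}

\begin{proof}
Write $Y=\Spec\ZZ[X_1,\dots,X_n]/(g_1,\dots,g_q)$ with $q\geq1$, and let $T$ be the coordinate on $\Aff^1$. We start with the variables $T,\,T+X_1,\dots,T+X_n$, which are coordinates on $\Aff^{n}\times\Aff^1$, and with no equations.

Given variables $\phi$ and $\psi$, we can adjoin any of the following as a new variable.
\begin{itemize}
\item The complement $1-\phi$, using the equation $\xi+\phi=1$.
\item The product $\phi\psi$, using the equation $\xi+\phi\psi=1$ and then taking the complement of $\xi$.
\item The quotient $\xi'=\phi/\psi$, using the equations $\xi+\phi=1$ and $\xi+\psi\xi'=1$.
\end{itemize}
Each new variable is a regular function of the old ones. So each step replaces the solution scheme by the open subscheme on which the new variables avoid $0$ and $1$. Sums and differences can also be adjoined, by the identities
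\[ \phi-\psi=\phi\left(1-\frac\psi\phi\right),\qquad
\phi+\psi=\phi\left(1-\Bigl(-\frac\psi\phi\Bigr)\right),\qquad
-\frac\psi\phi=\frac{1-\psi/\phi}{1-\phi/\psi}. \]

Write each $Tg_e$ as a sum, with signs and repetitions, of non-constant monomials in the starting variables. Choose $D\geq 1$ greater than the degrees of all these monomials. Adjoin these monomials and $T^D$. Then adjoin each $T^D+Tg_e$, by starting from $T^D$ and adding or subtracting one monomial at a time.

As polynomials in $T$ over $\ZZ[X_1,\dots,X_n]$, the partial sums $\phi$ are monic of degree $D$, and the monomials $\psi$ added to them are monic of positive degree less than $D$. So every variable, or else its complement, has the form $\pm G/H$ with $G$ and $H$ monic in $T$ of different degrees. Such a function is non-constant on every fiber of $\Aff^n\times\Aff^1\to\Aff^n$. The solution scheme so far is therefore an open subscheme of $\Aff^n\times\Aff^1$ which meets every fiber.

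Finally, adjoin the complement $1-T^D$, and for each $e$ require that the two variables $1-T^D$ and $T^D+Tg_e$ sum to $1$. Since $T$ is invertible, these equations are equivalent to $g_1=\dots=g_q=0$.
\end{proof}

\subsection{Murphy's law}

\begin{thm}\label{thm: murphy}
Let $Y$ be an affine scheme of finite type over $\ZZ$. There is a quiver $Q$ and an open subscheme $W\subset Y\times\Aff^1$, surjecting onto $Y$, with the following property. Let $\CA$ be the cluster algebra of $Q$ with any choice of frozen vertices (possibly none), and let $\kk$ be any field. Then $V(\CA,\kk)$ has a smooth open subset in which the deep locus is isomorphic to
\[ W(\kk)\times(\kk^\times)^d \]
for some $d$. All of these deep points are mysterious.
\end{thm}

\begin{proof}
Choose a normal system and $W$ as in Lemma \ref{lemma: normal}. Let $B$ have a vertex $a$ for each variable $\xi_a$ and a vertex $e$ for each equation. If $e$ is the equation \eqref{eq: normal}, draw one arrow $c\to e$, and draw $n_a$ arrows $e\to a$ for each $a\neq c$.

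For each equation $e$, we use two sequences of mutations. The first mutates only at $e$, and its only non-trivial $F$-polynomial is $1+y_e$. The second mutates once at every variable vertex and then at $e$. Just before the last step, the $c$-vector of $e$ is the sum of the basis vectors at $e$ and $c$, and the arrows between $e$ and the variable vertices have been reversed. So the non-trivial $F$-polynomials of the second sequence are the $1+y_a$ and
\[ F_e=1+y_c+y_ey_c\prod_{a\neq c}(1+y_a)^{n_a}. \]

Apply Construction \ref{cons: quiver} to these sequences, and let $\Omega'\subset\Omega$ be the open subset where $1+y_a\neq0$ for every variable vertex $a$. By Theorem \ref{thm: realization}, $\Omega'$ is smooth, its deep points are mysterious, and they are defined by
\[ \alpha=\alpha'=0\qquad\text{and}\qquad 1+y_e=F_e=0\ \text{ for all }e. \]
The substitution $\xi_a=1/(1+y_a)$ identifies $y_a\in\kk\smallsetminus\{0,-1\}$ with $\xi_a\in\kk\smallsetminus\{0,1\}$. When $y_e=-1$, the equation $F_e=0$ becomes
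\[ \prod_{a\neq c}\xi_a^{n_a}=\frac{y_c}{1+y_c}=1-\xi_c, \]
which is \eqref{eq: normal}. So the deep locus in $\Omega'$ is isomorphic to $W(\kk)\times(\kk^\times)^d$.
\end{proof}

\begin{coro}\label{coro: consequences}
Let $\kk$ be algebraically closed, and give all varieties their reduced structure.
\begin{enumerate}
\item For any scheme $Y$ of finite type over $\ZZ$ and any $y\in Y(\kk)$, there are $N\geq0$ and a deep locus with an open subset isomorphic to a neighborhood of $(y,0)$ in $Y(\kk)\times\kk^N$.
\item If $\kk=\overline{\mathbb{Q}}$, then every irreducible variety is stably birational to an irreducible component of a deep locus.
\end{enumerate}
In both cases, the cluster algebra can be chosen without frozen variables.
\end{coro}

\begin{proof}
(1) We may assume $Y$ is affine. The fiber of $W$ over $y$ is a non-empty open subset of the affine line, so it has a $\kk$-point. Now $W(\kk)\times(\kk^\times)^d$ is open in $Y(\kk)\times\kk^{d+1}$, and we translate in the second factor.

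(2) An affine open subset of the variety is defined over a number field. Regard this model as a scheme over $\mathbb{Q}$, and clear denominators to obtain an affine scheme $Y$ of finite type over $\ZZ$. The open subset is then a component $Y'$ of $Y(\kk)$. The part of $W(\kk)\times(\kk^\times)^d$ lying over $Y'$ is a component of an open subset of the deep locus, so its closure is a component of the deep locus. It is birational to $Y'\times\kk^{d+1}$.
\end{proof}

\begin{ex}\label{ex: fermat}
For $n\geq1$, the normal system
\[ \xi_3+\xi_1^n=1,\qquad\xi_4+\xi_2^n=1,\qquad\xi_3+\xi_4=1 \]
defines, over $\mathbb{C}$, a dense open subset of the Fermat curve $\xi_1^n+\xi_2^n=1$. Here $B$ has $7$ vertices and there are $6$ switches, so $Q$ has $7+1+12+9=29$ vertices. Its deep locus has a component birational to the product of a torus and a curve of genus $\binom{n-1}{2}$. For $n\geq3$, this component is not unirational, so it is not a cluster variety.
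\end{ex}

\end{document}
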